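\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\Gm{{\mathbf G}_{\rm m}}
\def\LL{{\mathbf L}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[The McKay correspondence in the Grothendieck ring]{Flag varieties, quotient singularities and the McKay correspondence in the Grothendieck ring}
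\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero, $\cM$ the Grothendieck ring of $k$-varieties, $\LL$ the class of the affine line, and $\widehat\cM$ the completion of $\cM[\LL^{-1}]$ for the dimension filtration. Fix a subgroup $G$ of ${\rm SL}_n(k)$ of finite order $d$, suppose that $k$ contains a primitive $d$-th root of unity $\xi$, and put $X=\AA^n_k/G$. An element $\gamma$ of $G$ with eigenvalues $\xi^{e_i}$, $1\le e_i\le d$, has weight $w(\gamma)=\sum e_i/d$. We write $G_\gamma$ for its centralizer. The arcs on $X$ with origin $0$ which do not lie in the discriminant fall into sets $\cL(X)^g_{0,\gamma}$ according to their monodromy. Denef and Loeser \cite[Theorem 3.6]{DL} computed the motivic Gorenstein measures
\begin{equation}\label{DLf}
\mu^{Gor}(\cL(X)^g_{0,\gamma})=\LL^{-w(\gamma)},\qquad
\mu^{Gor}(\cL(X)_0)=\sum_{[\gamma]\in\Conj(G)}\LL^{-w(\gamma)}
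\end{equation}
in the ring $\widehat\cM_/$, where one imposes $[V/H]=[V]$ for all linear actions of finite groups. For a crepant resolution $h:Y\to X$, this determines the image of $[h^{-1}(0)]$ in $\widehat\cM_/$, and it refines Batyrev's form of the McKay correspondence \cite{Ba}.

The result was extended to orbifolds by Yasuda \cite{Ya} and by Lupercio and Poddar \cite{LP}. Forey, Loeser and Wyss \cite{FLW} give an orbifold formula in the integration theory of Cluckers and Loeser. Recently Satriano and Usatine \cite[Theorems A and D]{SU} obtained a formula in $\widehat\cM$, valid also in positive characteristic, in which the term of $\gamma$ is multiplied by Ekedahl's class \cite{Ek} of the classifying stack $BG_\gamma$. In all these works $\LL$ and every $\LL^i-1$ are inverted. This loses information: $\LL$ is a zero divisor \cite{Bor}, and stable birational types are read modulo $\LL$ \cite{LL}.

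\medskip

We prove that the McKay correspondence holds in $\cM$ itself, with no quotient, completion or localization. Choose a decomposition $k^n=V_1\oplus\dots\oplus V_s$ into $G$-stable subspaces, for instance the trivial one, and let $F$ be the product of the varieties of complete flags of the $V_j$. Our main result, Theorem \ref{MT}, states that
\begin{equation}\label{main}
[F]\,[h^{-1}(0)]=\sum_{[\gamma]\in\Conj(G)}\LL^{n-w(\gamma)}\,[F/G_\gamma]\qquad\text{in }\cM
\end{equation}
for every crepant resolution $h$, projective or not. It comes from an identity valid for all Gorenstein orbifolds over any field of characteristic zero (Theorem \ref{global}).

For arbitrary $G$, the expression of $\LL^n\mu^{Gor}$ on a resolution makes sense in
$$\cR=\cM\bigl[\,[\PP^i]^{-1},\ i\ge1\,\bigr],$$
a ring in which neither $\LL$ nor $\LL-1$ is invertible. We show that the contribution of $\gamma$ equals $\LL^{n-w(\gamma)}[F/G_\gamma]/[F]$ in $\cR$ (Theorem \ref{MT2}). This localization is the smallest possible: over $\CC$, every cyclotomic polynomial $\Phi_m(\LL)$, $m\ge2$, occurs to arbitrarily high powers in the denominator of $\mu^{Gor}(\cL(X)_0)$ for suitable $G$ (Theorem \ref{poles}). As for the formulas (\ref{DLf}), they hold modulo the relations $[V/H]=[V]$ as soon as $\LL-1$ is inverted in $\cR$, and they may fail if it is not (Theorem \ref{quot}).

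\medskip

The proofs use no integration. We compare a cone with its projectivization, on the orbifold and on the resolution, and argue by induction on the dimension. Each step multiplies by the class of one projective space, and the product of these classes is $[F]$. The action of homotheties on a crepant resolution was exploited by Kaledin \cite{Ka} in the symplectic case. The comparison with the projectivization is an algebraic counterpart of the Floer-theoretic argument of McLean and Ritter \cite{MR} for isolated singularities.

By (\ref{main}), the classes of the central fibres of two crepant resolutions differ by an element killed by $[F]$. We do not know whether this difference is always zero.

\medskip

Section \ref{pre} sets up the class of stacks to which the induction applies, and section \ref{vertex} contains the two computations on a cone. Crepant resolutions are treated in section \ref{crep} and the Gorenstein measure in section \ref{gor}. Denominators are studied in section \ref{den}, and in section \ref{rel} we come back to (\ref{DLf}).

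\section{Preliminaries on Grothendieck rings and orbifolds}\label{pre}

\subsection{}\label{point}
All fields have characteristic zero. Stacks are Deligne--Mumford stacks of finite type over $k$ with separated diagonal. Square brackets are reserved for classes, so we write $\langle W/H\rangle$ for a quotient stack. We put $[\PP^{-1}]=0$.

For a variety $S$, let $\cM_S$ be the Grothendieck ring of $S$-varieties. An algebraic space of finite type over $S$ has a class in it, by stratification. We write $\eta|_x$ for the fibre of $\eta\in\cM_S$ at a point $x$ of the scheme $S$. \emph{If all the fibres of $\eta$ vanish, then $\eta=0$.} This follows by noetherian induction, because $\cM_S=\cM_U\times\cM_{S\setminus U}$ for $U$ open, and the ring attached to a generic point is the direct limit of the rings attached to its neighbourhoods. The same holds after tensoring with any $\ZZ[\LL]$-algebra.

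When needed we adjoin the powers $\LL^\alpha$, $\alpha\in\QQ_{\ge0}$, without changing notation. The resulting ring is free over the original one, with basis the $\LL^\alpha$, $0\le\alpha<1$, so nothing is lost.

\subsection{}
A stack $\cZ$ over $S$ can be stratified by gerbes over varieties. The sum $|\cZ|\in\cM_S$ of the classes of these varieties is independent of the stratification. It is additive, it commutes with passing to fibres, and it is the class of the coarse space if $\cZ$ is separated. We abbreviate $|\langle W/H\rangle|$ to $|W/H|$.

We call $\cZ$ \emph{split} if it carries a direct sum of line bundles on which all automorphism groups act faithfully. Equivalently, $\cZ=\langle W/T\rangle$ with $W$ an algebraic space and $T$ a split torus. A \emph{weighted bundle} of rank $m$ is a smooth morphism $\cE=\Spec\bigoplus_{i\ge0}\cA_i\to\cZ$ of relative dimension $m$, with $\cA_0=\cO_\cZ$. It has a zero section and an action of $\Gm$. Vector bundles are examples. The next lemma is a variant of a standard fact on abelian quotients, cf.\ \cite[\S5]{Lo}.

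\begin{lem}\label{split}
If $\cE$ is a weighted bundle of rank $m$ over a split stack $\cZ$, then
$$|\cE|=\LL^m|\cZ|\qquad\text{and}\qquad|(\cE\setminus\cZ)/\Gm|=[\PP^{m-1}]\,|\cZ|.$$
\end{lem}

\begin{proof}
By \ref{point} we may assume that $\cZ=\langle W/T\rangle$ is a gerbe over a field. Then $W$ is homogeneous under $T$. By Hilbert's Theorem 90 we have $W=T/A$ with $A$ finite and diagonalizable, so $\cZ=BA$. Lifting a basis of $\cA_{>0}/\cA_{>0}^2$ to homogeneous eigenvectors of $A$, we obtain $\cE=\langle\AA^m/A\rangle$, with $A\times\Gm$ acting diagonally. Decompose $\AA^m$ into coordinate tori. The quotient of such a torus of dimension $j\ge1$ by $A$, resp.\ by $A\times\Gm$, is a split torus of dimension $j$, resp.\ $j-1$. Summing their classes gives the result.
\end{proof}

\subsection{}\label{BB}
We use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form; see \cite{Dr,JS} for algebraic spaces. Let $\Gm$ act on a smooth separated algebraic space $W$ of finite type. The fixed locus is smooth. For each of its components $Z$, the attractor $Z^+$ and the repeller $Z^-$ are weighted bundles over $Z$, for the given action and for its inverse respectively. Their ranks are the numbers of positive and of negative weights of the tangent bundle of $W$ along $Z$. The maps $\coprod Z^\pm\to W$ are monomorphisms, whose images consist of the points having a limit as $t\to0$, resp.\ $t\to\infty$. These constructions are equivariant for any group action commuting with that of $\Gm$.

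\subsection{}\label{adm}
A representation of $\mu_l$ is a sum of characters $\zeta\mapsto\zeta^{l\alpha}$ with $0\le\alpha<1$. We call these $\alpha$ its \emph{exponents} and their sum its \emph{age}. For a smooth stack $\cX$, let $I\cX$ be the cyclotomic inertia stack. It classifies objects $x$ of $\cX$ together with an embedding $\mu_l\to{\rm Aut}(x)$, for some $l\ge1$. The exponents of a vector bundle on $\cX$ are locally constant on $I\cX$. The age of a connected component of $I\cX$ is that of the tangent bundle of $\cX$.

An \emph{admissible stack} of dimension $n$ is a smooth separated stack $\cX$, whose coarse space $X$ is a variety, together with
\begin{enumerate}
\item[(a)] a decomposition $\Theta=\Theta_1\oplus\dots\oplus\Theta_s$ of its tangent bundle into summands of constant ranks $n_j$, with $\sum n_j=n$;
\item[(b)] line bundles $N_1,\dots,N_r$ such that all automorphism groups act faithfully on $\Theta\oplus N_1\oplus\dots\oplus N_r$.
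\end{enumerate}
For $r=0$, condition (b) says that $\cX$ is an \emph{orbifold}, that is, its generic automorphism groups are trivial. Summands of rank $0$ are discarded.

Let $F$ be the product of the varieties of complete flags of the $k^{n_j}$, and let $\cF\to\cX$ be the fibre product of the bundles of complete flags of the $\Theta_j$. The stack $\cF$ is split. Indeed, an automorphism which is trivial on the graded pieces of the flags is unipotent and of finite order on $\Theta$, hence trivial on $\Theta$. For $\sigma\in(\QQ\cap[0,1))^r$, let $I_\sigma\cX\subset I\cX$ be the locus where each $N_i$ has exponent $\sigma_i$, and set
$$\Psi_\sigma(\cX)=\sum_{\cZ}\LL^{\age(\cZ)}\,|\cF\times_\cX\cZ|\ \in\cM_X,$$
the sum being over the connected components $\cZ$ of $I_\sigma\cX$.

An admissible stack $\cC$ is \emph{conical} if it is the total space of a vector bundle $V=V_1\oplus\dots\oplus V_s$ on a gerbe $\cG$ over $\Spec k$, each $\Theta_j$ is the pullback of $V_j$, and the $N_i$ are pulled back from $\cG$. Its coarse space $C$ is an affine cone, with vertex $0$.

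\begin{lem}\label{local}
Let $\cX$ be admissible, $x\in X(k)$, and $\cG$ the residual gerbe at $x$. Let $\cC$ be the conical stack defined by the restrictions of the $\Theta_j$ and $N_i$ to $\cG$. There are a variety $U$, a point $o\in U(k)$, \'etale maps $(U,o)\to(X,x)$ and $e:(U,o)\to(C,0)$, and an isomorphism
$$\cX\times_XU\simeq\cC\times_CU$$
which is the identity on $\cG$ and respects the $N_i$. A given torsor on $\cX$ under a finite group may be assumed to correspond to the pullback of its restriction to $\cG$.
\end{lem}

\begin{proof}
Over the henselization of $X$ at $x$, the stack has a finite \'etale cover by a scheme \cite[Lemma 2.2.3]{AV}, which we may take connected and Galois. So it has the form $\langle\Spec B/\Gamma\rangle$, with $\Gamma$ finite and $(B,\mathfrak m)$ the henselization of a smooth variety at a closed point. The residue field $k'$ lifts uniquely to a $k$-subalgebra of $B$, and $\cG=\langle\Spec k'/\Gamma\rangle$.

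By averaging, choose a $k'$-linear equivariant section of $\mathfrak m\to\mathfrak m/\mathfrak m^2$. It identifies $B$ equivariantly with the henselization of ${\rm Sym}_{k'}(\mathfrak m/\mathfrak m^2)$ at the origin. In the same way, an equivariant line bundle $N$ is isomorphic to $B\otimes_{k'}N/\mathfrak mN$. The categories of finite \'etale covers of $B$ and of $k'$ are equivalent, which takes care of the torsor. It remains to spread out.
\end{proof}

The isomorphism need not respect the $\Theta_j$ away from $\cG$. We still have $\Psi_\sigma(\cX)|_x=\Psi_\sigma(\cC)|_0$, since both sides depend only on the data on $\cG$.

\section{Study at the vertex of a cone}\label{vertex}

\subsection{}\label{X1}
Let $\cC$ be conical of dimension $n\ge1$. Put $m=n_1$ and $V'=V_2\oplus\dots\oplus V_s$, and let $D$ be the coarse space of the total space of $V'$. Let $\Gm$ act by homotheties on $V_1$ and trivially on $V'$. Consider
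$$\cX_1=\langle(\cC\setminus V')/\Gm\rangle=\PP(V_1)\times_\cG V',$$
with the line bundles $N_1,\dots,N_r$ and the tautological bundle $N_{r+1}=\cO(-1)$. Its tangent bundle is the sum of ${\rm Hom}(N_{r+1},V_1/N_{r+1})$ and of $V_2,\dots,V_s$. This makes $\cX_1$ an admissible stack of dimension $n-1$, whose flag variety $F_1$ satisfies
$$[F]=[\PP^{m-1}]\,[F_1].$$
For a class $\eta$ over the coarse space $X_1$, we denote by $\eta|_0\in\cM$ its part lying above $0\in D$. In the sums below, $\theta$ runs over $\QQ\cap[0,1)$, and almost all terms vanish.

\begin{lem}\label{orbside}
We have $\Psi_\sigma(\cC)|_0=\sum_\theta\LL^{m\theta}\,\Psi_{(\sigma,\theta)}(\cX_1)|_0$.
\end{lem}

\begin{proof}
We compare the contributions of one component $\cZ$ of $I_\sigma\cG$. On $\cZ$, decompose $V_1=\bigoplus V_{1,\theta}$ according to exponents. Let $m_\theta$ be the rank of $V_{1,\theta}$, let $d_\theta=\sum_{\alpha<\theta}m_\alpha$, and let $a$ be the age of $V$. Writing $\cF_\cZ$ for the pullback of $\cF$ to $\cZ$, the contribution to the left side is $\LL^a|\cF_\cZ|$.

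The part of $I_{(\sigma,\theta)}\cX_1$ above $\cZ$ and $0\in D$ is $\PP(V_{1,\theta})$. Its age is obtained from $a$ by replacing each exponent $\alpha$ of $V_1$ by the fractional part $\{\alpha-\theta\}$, so it equals $a-m\theta+d_\theta$. The flag bundle over it is the substack $\cF_\theta$ of $\cF_\cZ$ where the line of the flag of $V_1$ lies in $V_{1,\theta}$. So we must prove
\begin{equation}\label{flags}
|\cF_\cZ|=\sum_\theta\LL^{d_\theta}|\cF_\theta|.
\end{equation}

Let a copy of $\Gm$ act on the $V_{1,\theta}$ with pairwise distinct weights. Every component of its fixed locus in $\cF_\cZ$, or in $\cF_\theta$, is isomorphic to the same split stack $\cF'$, the bundle of complete flags in all the $V_{1,\alpha}$ and in $V_2,\dots,V_s$. Write $\cZ=\langle\Spec k'/\Gamma\rangle$ with $\Gamma$ finite, and apply \ref{BB} equivariantly. Lemma \ref{split} gives
$$|\cF_\cZ|=f(\LL)\,|\cF'|,\qquad|\cF_\theta|=f_\theta(\LL)\,|\cF'|,$$
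where the polynomials $f,f_\theta\in\ZZ[u]$ depend only on the ranks $m_\alpha$. It is enough to check that $f=\sum u^{d_\theta}f_\theta$, and for this we may replace the bundles by vector spaces. Then $|\cF'|$ is a nonzero element of the domain $\ZZ[\LL]$, and (\ref{flags}) is the evident identity $[\PP^{m-1}][F_1]=\sum\LL^{d_\theta}[\PP^{m_\theta-1}][F_1]$.
\end{proof}

\subsection{}
Let $S$ be a variety with Gorenstein quotient singularities. A \emph{crepant resolution} of $S$ is a proper birational morphism $W\to S$ from a smooth algebraic space, such that local generators of $\omega_S$ pull back to generators of $\omega_W$. Crepant resolutions are stable under smooth base change. Between two of them there is at most one isomorphism over $S$.

\begin{lem}\label{rigid}
Let $S$ be as above and let $q:Q\to S$ be a smooth surjective morphism of varieties with geometrically connected fibres. Every crepant resolution $W\to Q$ is the pullback of a crepant resolution of $S$. In particular, an action of a torus on $S$ lifts to every crepant resolution of $S$.
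\end{lem}

\begin{proof}
By descent for algebraic spaces, it suffices to show that the birational map between the two pullbacks of $W$ to $Q\times_SQ$ is an isomorphism. We may assume $k=\CC$ and check this analytically.

A vector field on an open subset of $Q$ lifts to $W$. Indeed, its contraction with a local generator of $\omega_Q$ is a differential form on the smooth locus. Such a form extends to any resolution of a quotient singularity \cite[Lemma 1.11]{St}. The generator of $\omega_Q$ also generates $\omega_W$, so the vector field extends too.

Near a point $z$ of $Q$, relative \'etale coordinates identify $Q$ with $S_0\times B$, where $S_0$ is open in $S$ and $B$ is a polydisc. The coordinate vector fields of $B$ lift to commuting vector fields on $W$. By properness, their flows exist as long as the flows on $S_0\times B$ do. So above $S_0\times B$ we have $W\simeq W_z\times B$ for a resolution $W_z\to S_0$. The germ of $W_z$ at $q(z)$ is the pullback of $W$ by any local section of $q$ through $z$. Hence it is locally constant, and therefore constant, as $z$ moves in a fibre. This proves the first assertion.

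For the second, let a torus $T$ act on $S$, and pull back a crepant resolution by the action map $T\times S\to S$. The result descends along the projection $T\times S\to S$. Restricting to $\{1\}\times S$ shows that it descends to the given resolution.
\end{proof}

\subsection{}\label{ups}
Let $\cX$ be admissible, $T=\Gm^r$, and $\tilde\cX\to\cX$ the $T$-torsor of tuples of nonzero vectors of the $N_i$. Then $\tilde\cX$ is an orbifold, and $T$ acts with finite stabilizers on its coarse space $\tilde X$. We say that $\cX$ is \emph{Gorenstein} if the automorphism groups of $\tilde\cX$ act on the tangent spaces with determinant $1$. In that case $\tilde X$ has Gorenstein quotient singularities, and $\omega_{\tilde X}$ pulls back to $\omega_{\tilde\cX}$.

Let $\cX$ be Gorenstein and let $Y\to\tilde X$ be a crepant resolution. By Lemma \ref{rigid}, $T$ acts on $Y$. If $l$ is a common denominator of the $\sigma_i$, let $\mu_l$ act on $Y$ through $\zeta\mapsto(\zeta^{-l\sigma_i})_i\in T$, and let $Y^\sigma$ be the fixed locus. The sign is chosen so that $I_\sigma\langle Y/T\rangle=\langle Y^\sigma/T\rangle$. We set
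$$\Upsilon_\sigma(Y)=\sum_Z\LL^{\age(Z)}\,|Z/T|\ \in\cM_X,$$
where $Z$ runs over the components of $Y^\sigma$, and the age is that of the tangent bundle of $Y$ along $Z$.

Suppose now that $\cX=\cC$ is conical, as in \ref{X1}. Then $\Gm$ acts on $\tilde C$, and hence on $Y$. The complement of its fixed locus in $\tilde C$ is $\tilde X_1$, with its action of $T\times\Gm$. Thus $\cX_1$ is Gorenstein, and the preimage $Y_1\subset Y$ of $\tilde X_1$ is a crepant resolution of $\tilde X_1$.

\begin{lem}\label{resside}
We have $[\PP^{m-1}]\,\Upsilon_\sigma(Y)|_0=\sum_\theta\LL^{m\theta}\,\Upsilon_{(\sigma,\theta)}(Y_1)|_0$.
\end{lem}

\begin{proof}
The map $\rho:Y\to C\to D$ is invariant under $T\times\Gm$. Since $Y$ is proper over $\tilde C$, every point of $Y$ has a limit as $t\to0$, and it has a limit as $t\to\infty$ exactly when it is not in $Y_1$. The fibre of $Y$ above $0\in C$ is $\rho^{-1}(0)\setminus Y_1$.

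The smooth spaces $Y^{(\sigma,\theta)}$ all have the same $\Gm$-fixed locus as $Y^\sigma$. Let $Z$ be one of its components and $Z_0=Z\cap\rho^{-1}(0)$. The tangent space of $Y$ at a point of $Z$ is a sum of characters of $\mu_l\times\Gm$, with exponents $\alpha_j$ and weights $w_j$. The weight of $\omega_{\tilde C}^{-1}$ along the fixed locus is $m$, so crepancy gives
$$\sum_jw_j=m.$$
The component of $Y^{(\sigma,\theta)}$ containing $Z$ has age $a(\theta)=\sum_j\{\alpha_j-w_j\theta\}$. In this component the attractor and the repeller of $Z$ have ranks
$$p^\pm(\theta)={\rm card}\,\{j:\ \pm w_j>0,\ \alpha_j-w_j\theta\in\ZZ\}.$$
These numbers depend on $Z$. By \ref{BB}, the space $Y^\sigma\setminus Y_1$ is the disjoint union of the repellers in $Y^\sigma$. Likewise $Y_1^{(\sigma,\theta)}$ is the complement of $\coprod(Z^-\setminus Z)$ in $\coprod(Z^+\setminus Z)$, both taken in $Y^{(\sigma,\theta)}$. Applying Lemma \ref{split} over the split stacks $\langle Z_0/T\rangle$, we get
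\begin{align*}
\Upsilon_\sigma(Y)|_0&=\sum_Z\LL^{a(0)+p^-(0)}\,|Z_0/T|,\\
\Upsilon_{(\sigma,\theta)}(Y_1)|_0&=\sum_Z\LL^{a(\theta)}\bigl([\PP^{p^+(\theta)-1}]-[\PP^{p^-(\theta)-1}]\bigr)\,|Z_0/T|.
\end{align*}

We compare the coefficients of $|Z_0/T|$. For real $\theta$, consider the step function
$$b(\theta)=a(\theta)+m\theta=\sum_j\bigl(\alpha_j-\lfloor\alpha_j-w_j\theta\rfloor\bigr).$$
Its one-sided limits are $b(\theta^\pm)=b(\theta)+p^\pm(\theta)$, and $b(\theta+1)=b(\theta)+m$. For an indeterminate $u$, the following sum therefore telescopes:
$$\sum_{0\le\theta<1}u^{b(\theta)}\,\frac{u^{p^+(\theta)}-u^{p^-(\theta)}}{u-1}
=\frac{u^{b(1^-)}-u^{b(0^-)}}{u-1}
=u^{a(0)+p^-(0)}\,\frac{u^m-1}{u-1}.$$
Both ends are integral combinations of nonnegative rational powers of $u$, so we may substitute $u=\LL$.
\end{proof}

\section{Crepant resolutions and the McKay correspondence}\label{crep}

We first show that a crepant resolution is conical near each of its fibres.

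\begin{lem}\label{model}
In Lemma \ref{local}, assume that $\cX$ is Gorenstein and let $Y\to\tilde X$ be a crepant resolution. Then $\cC$ is Gorenstein and, after shrinking $U$, there are a crepant resolution $Y_C\to\tilde C$ and a $T$-equivariant isomorphism $Y\times_XU\simeq Y_C\times_CU$ over $U$.
\end{lem}

\begin{proof}
The automorphism groups of $\tilde\cC$ are subgroups of those along the zero section, so $\cC$ is Gorenstein. Let the monoid $\AA^1$ act on $C$ and $\tilde C$ by homotheties of the whole of $V$. The variety
$$\bar Q=\{(t,c,v)\in\AA^1\times C\times U:\ tc=e(v)\}$$
is \'etale over $\AA^1\times C$. So its projection $q$ to $C$ is smooth of relative dimension one, and it has the section $c\mapsto(0,c,o)$. The union of the components of the fibres which meet this section is open (EGA IV, 15.6.5). Let $Q$ be the part of this union where $t\ne0$. Then $q:Q\to C$ is smooth and surjective, with geometrically connected fibres. Moreover $(t,v)$ identifies $Q$ with an open neighbourhood of $\Gm\times\{o\}$ in $\Gm\times U$.

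Multiplication by $t$ identifies $Q\times_{q,C}\tilde C$ with the pullback of $\tilde C\times_CU\simeq\tilde X\times_XU$ along the smooth map $v:Q\to U$. The pullback of $Y$ is thus a crepant resolution of $Q\times_{q,C}\tilde C$. By Lemma \ref{rigid} it comes from a crepant resolution $Y_C$ of $\tilde C$. The locus $t=1$ in $Q$ is an open neighbourhood of $o$ in $U$ on which $q=e$, and restricting to it gives the isomorphism. It is equivariant because it is so on a dense open subset.
\end{proof}

\begin{prop}\label{ind}
Let $\cX$ be a Gorenstein admissible stack and $Y\to\tilde X$ a crepant resolution. Then $[F]\,\Upsilon_\sigma(Y)=\Psi_\sigma(\cX)$ in $\cM_X$, for every $\sigma$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $k$ and $r$ at once. If $n=0$, then $\tilde\cX=\tilde X$ is smooth, so $Y=\tilde X$ and $\cX=\langle Y/T\rangle$. Both sides equal $|Y^\sigma/T|$.

Let $n\ge1$. By \ref{point} it suffices to compare the fibres at a point $x$ of $X$. Extending scalars to the residue field of $x$, we may assume $x$ rational. By Lemmas \ref{local} and \ref{model} we may then assume that $\cX=\cC$ is conical and $x=0$. Lemma \ref{resside}, the induction hypothesis and Lemma \ref{orbside} give in turn
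\begin{align*}
[F]\,\Upsilon_\sigma(Y)|_0&=\sum_\theta\LL^{m\theta}\,[F_1]\,\Upsilon_{(\sigma,\theta)}(Y_1)|_0\\
&=\sum_\theta\LL^{m\theta}\,\Psi_{(\sigma,\theta)}(\cX_1)|_0=\Psi_\sigma(\cC)|_0.\qedhere
\end{align*}
\end{proof}

For $r=0$ we have $\Upsilon_\sigma(Y)=[Y]$ and all ages are integers, so the proposition reads as follows.

\begin{theorem}\label{global}
Let $\cX$ be a Gorenstein orbifold over a field of characteristic zero, whose coarse space $X$ is a variety. Let $F$ and $\cF$ be attached, as in \ref{adm}, to any decomposition of its tangent bundle. For every crepant resolution $Y\to X$,
$$[F]\,[Y]=\sum_\cZ\LL^{\age(\cZ)}\,|\cF\times_\cX\cZ|\qquad\text{in }\cM_X,$$
where $\cZ$ runs over the connected components of $I\cX$.\qed
\end{theorem}

\begin{theorem}\label{MT}
Let $G\subset{\rm SL}_n(k)$ have finite order $d$, where $k$ has characteristic zero and contains a primitive $d$-th root of unity. Let $k^n=V_1\oplus\dots\oplus V_s$ be a $G$-stable decomposition and $F$ the product of the varieties of complete flags of the $V_j$. For every crepant resolution $h:Y\to\AA^n_k/G$, the following relations hold in $\cM$:
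\begin{align*}
[F]\,[h^{-1}(0)]&=\sum_{[\gamma]\in\Conj(G)}\LL^{n-w(\gamma)}\,[F/G_\gamma],\\
[F]\,[Y]&=\sum_{[\gamma]\in\Conj(G)}\LL^{w(\gamma)}\,[F/G_\gamma].
\end{align*}
\end{theorem}

\begin{proof}
Apply Theorem \ref{global} to $\cX=\langle\AA^n/G\rangle$. By means of $\xi$, the components of $I\cX$ are the stacks $\langle(\AA^n)^\gamma/G_\gamma\rangle$, one for each conjugacy class. We have $\age(\gamma^{-1})=n-w(\gamma)$ and $G_{\gamma^{-1}}=G_\gamma$, so taking fibres at $0$ gives the first relation. The second follows from Lemma \ref{split} and the equality $\age(\gamma)+\dim(\AA^n)^\gamma=w(\gamma)$.
\end{proof}

\section{Motivic Gorenstein measure without completion}\label{gor}

\subsection{}\label{St}
Put $\cR_S=\cM_S[\,[\PP^i]^{-1},\,i\ge1]$. Let $\Lambda$ be the ring generated by the $u^\alpha$, $\alpha\in\QQ_{\ge0}$, and by the inverses of the polynomials $1+u+\dots+u^i$. It contains $(u-1)/(u^\alpha-1)$ for every rational $\alpha>0$, and we evaluate its elements at $u=\LL$. An identity in $\Lambda$ may be checked on expansions in decreasing powers of $u$.

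Fix a finite group $G$ of order $d$, a primitive $d$-th root of unity $\xi\in k$, and $\gamma\in G$. Let $(N,\Delta)$ be a Kawamata log terminal pair, with $\Delta$ not necessarily effective, endowed with a $G$-torsor over a dense open subset. An arc whose generic point lies in this subset has \emph{monodromy} $\gamma$ if, over an algebraically closed field, it has a lift $\varphi$ to the torsor with $\varphi(\xi t^{1/d})=\gamma\varphi(t^{1/d})$.

Choose a resolution $h:Y\to N$ by a variety and a simple normal crossings divisor $E=\bigcup E_i$ on $Y$, such that the torsor extends to $Y\setminus E$ and
$$K_Y+\sum(1-\nu_i)E_i=h^*(K_N+\Delta).$$
Let $E_I^\circ$ be the set of points lying on $E_i$ exactly for $i\in I$. Along a connected component $S$ of $E_I^\circ$, the monodromies around the $E_i$ form a commuting family $(\gamma_i)_{i\in I}$, defined up to simultaneous conjugation. An arc with origin in $S$ and contact orders $c_i$ has monodromy $\prod\gamma_i^{c_i}$. We define
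$$\St_\gamma(N,\Delta)=\sum_{I,S}\,[S]\,(\LL-1)^{|I|}\sum_c\LL^{-\sum\nu_ic_i}\ \in\cR_N,$$
where $c$ runs over the elements of $\ZZ_{>0}^I$ such that $\prod\gamma_i^{c_i}$ is conjugate to $\gamma$. This condition depends only on $c$ modulo $d$. The coefficient of $[S]$ is to be read as the value at $\LL$ of
$$\prod_{i\in I}\frac{u-1}{u^{d\nu_i}-1}\ \sum_{c,\ c_i\le d}u^{\sum\nu_i(d-c_i)}\ \in\Lambda.$$
The proof of the next lemma is the usual one for stringy invariants, cf.\ \cite{Ve}.

\begin{lem}\label{indep}
The class $\St_\gamma(N,\Delta)$ does not depend on $(Y,E)$.
\end{lem}

\begin{proof}
By principalization and weak factorization (\cite{AKMW}, see also \cite[\S2]{Bi}), two choices are connected over $N$ by blow-ups and blow-downs whose centres are smooth and have normal crossings with the divisor. So consider one such blow-up, and compare the fibres of the two classes at a point $y\in Y$.

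Adding a component with $\nu_i=1$ and $\gamma_i=1$ to a normal crossings divisor changes nothing, because $(u-1)\sum_{c\ge1}u^{-c}=1$. So we may assume that, near $y\in E_I^\circ$, the centre is an intersection of components of $E$. The blow-up then corresponds to a subdivision of the positive orthant of $\QQ^I$. The strata above $y$ correspond to the cones $\tau$ meeting the interior of the orthant, and they are split tori of dimension $|I|-\dim\tau$. Hence $\tau$ contributes $(\LL-1)^{|I|}\sum\LL^{-\sum\nu_ic_i}$, summed over the lattice points $c$ of monodromy $\gamma$ in its relative interior. These relative interiors partition the interior of the orthant.
\end{proof}

It follows that $\St_\gamma$ commutes with \'etale base change, with field extension, and with direct image under proper birational crepant morphisms of pairs.

\subsection{}
Let $\cX$ be an admissible stack endowed with a $G$-torsor. A point of $I\cX$ gives a homomorphism $\mu_l\to G$ up to conjugation, and hence, by means of $\xi$, a conjugacy class, which we call its type. Let $\Psi^\gamma_\sigma(\cX)$ be the part of the sum $\Psi_\sigma(\cX)$ coming from the components of type $\gamma^{-1}$.

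Fix positive integers $a_1,\dots,a_r$. Let $\cN$ be the total space of $\bigoplus N_i$, which is an orbifold, and let $\mathcal D_i$ be the divisor where the $i$-th coordinate vanishes. Let $N$ be the coarse space, and choose $\Delta$ so that $K_N+\Delta$ pulls back to $K_\cN+\sum(1-a_i)\mathcal D_i$. The pair $(N,\Delta)$ is Kawamata log terminal, and the zero section embeds $X$ in $N$.

\begin{prop}\label{ind2}
In $\cR_X$ we have
$$[F]\,\prod_i[\PP^{a_i-1}]\cdot\St_\gamma(N,\Delta)|_X=\sum_\sigma\LL^{\sum a_i\sigma_i}\,\Psi^\gamma_\sigma(\cX).$$
\end{prop}

\begin{proof}
We use induction on $n$. By \ref{point} and Lemma \ref{local}, it suffices to compare the fibres at the vertex of a conical stack $\cC$ whose torsor comes from $\cG$.

If $n=0$, then $\cG$ is split. As in Lemma \ref{split}, $\cG=BA$ with $A\subset\Gm^r$ finite, and $N=\AA^r/A$ is a split toric variety. Let $M\supset\ZZ^r$ be its lattice of one-parameter subgroups. The components of $I\cG$ are copies of $BA$, indexed by the $\sigma\in M\cap[0,1)^r$. Computing on a toric resolution as in Lemma \ref{indep}, we find
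$$\St_\gamma(N,\Delta)|_0=(\LL-1)^r\sum_v\LL^{-\sum a_iv_i},$$
summed over the $v\in M$ with positive coordinates whose class modulo $\ZZ^r$ has type $\gamma$. These are the points $v=c-\sigma$, with $c\in\ZZ_{>0}^r$ and $\sigma$ of type $\gamma^{-1}$. Summing over $c$ gives the formula.

Let $n\ge1$. The blow-up of $\cC$ along $V'$ is the total space of $N_{r+1}$ over $\cX_1$. So the total space $\cN_1$ attached to $\cX_1$ is the blow-up of $\cN$ along a smooth centre of codimension $m$, transverse to the $\mathcal D_i$. If we put $a_{r+1}=m$, the induced morphism of coarse pairs is crepant. Its fibre above the vertex is the part of $X_1$ above $0\in D$. Since $[F]=[F_1][\PP^{a_{r+1}-1}]$, the induction hypothesis shows that the fibre of the left side is
$$\sum_{\sigma,\theta}\LL^{\sum a_i\sigma_i+m\theta}\,\Psi^\gamma_{(\sigma,\theta)}(\cX_1)|_0.$$
We conclude by Lemma \ref{orbside}, which was proved one component of $I\cG$ at a time and therefore applies to $\Psi^\gamma$.
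\end{proof}

\subsection{}\label{beta}
Let a finite group $H$ act on a quasi-projective variety $Z$. Choose a faithful representation of $H$ with a stable decomposition, let $F$ be the corresponding product of flag varieties, and set
$$\beta(Z,H)=\frac{[(Z\times F)/H]}{[F]},\qquad\beta(H)=\frac{[F/H]}{[F]}\qquad\text{in }\cR.$$
The stack $\langle(Z\times F)/H\rangle$ is split, and flag bundles are towers of projective bundles. So, for a second choice $F'$, Lemma \ref{split} gives $[(Z\times F\times F')/H]=[F']\,[(Z\times F)/H]$, and $\beta$ is independent of the choice. We shall use the following properties. The first is immediate, and the others follow from Lemma \ref{split}.
\begin{enumerate}
\item[(a)] $\beta$ is additive in $Z$ and multiplicative in $(Z,H)$. For $H\subset H'$, we have $\beta(H'\times^HZ,H')=\beta(Z,H)$.
\item[(b)] Replacing $Z$ by an equivariant vector bundle of rank $m$ over $Z$, resp.\ by its projectivization, multiplies $\beta$ by $\LL^m$, resp.\ by $[\PP^{m-1}]$.
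\item[(c)] If $\langle Z/H\rangle$ is split, for instance if $H$ acts freely, then $\beta(Z,H)=[Z/H]$.
\end{enumerate}
For $H\subset{\rm GL}_n$, the $H$-variety ${\rm GL}_n$ is obtained from a point by repeatedly taking the complement of a subbundle in a vector bundle. Hence $[{\rm GL}_n/H]=[{\rm GL}_n]\,\beta(H)$, so the image of $\beta(H)$ in $\widehat\cM$ is the class of $BH$ studied in \cite{Ek}.

\subsection{}
We return to $X=\AA^n_k/G$, with $G$ and $k$ as in Theorem \ref{MT}, and the torsor given by $\AA^n_k$. Put $M_\gamma(X)=\St_\gamma(X,0)|_0\in\cR$. The sum of these classes over $\Conj(G)$ is
$$M(X)=\sum_I[E_I^\circ\cap h^{-1}(0)]\prod_{i\in I}\frac{\LL-1}{\LL^{\nu_i}-1}.$$
By Lemma \ref{indep} for the trivial group, this may be computed on any resolution whose exceptional locus is a simple normal crossings divisor. The change of variables formula \cite[\S\S1, 5]{DL} shows that the images of $M_\gamma(X)$ and $M(X)$ in $\widehat\cM$ are $\LL^n\mu^{Gor}(\cL(X)^g_{0,\gamma})$ and $\LL^n\mu^{Gor}(\cL(X)_0)$.

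\begin{theorem}\label{MT2}
Let $G$ and $k$ be as in Theorem \ref{MT} and $X=\AA^n_k/G$. The following relations hold in $\cR$.
\begin{enumerate}
\item[(1)] $M_\gamma(X)=\LL^{n-w(\gamma)}\,\beta(G_\gamma)$ for every $\gamma$ in $G$.
\item[(2)] $M(X)=\sum_{[\gamma]\in\Conj(G)}\LL^{n-w(\gamma)}\,\beta(G_\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{ind2} to $\langle\AA^n/G\rangle$ with $r=0$, and take fibres at $0$. There is one component of type $\gamma^{-1}$, and it contributes $\LL^{n-w(\gamma)}[F/G_\gamma]$.
\end{proof}

\begin{remark}
Proposition \ref{ind2} has no Gorenstein hypothesis. So it also covers subgroups of ${\rm GL}_n(k)$ and, taking the trivial torsor group, orbifolds over any field of characteristic zero. Note also that Theorem \ref{MT2} can be reduced modulo $\LL$, unlike a formula in $\widehat\cM$. This gives $[h^{-1}(0)]\equiv[F/G]$ modulo $\LL$ for every resolution $h$ as above.
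\end{remark}

\section{Realizations and denominators}\label{den}

\subsection{}
In this section $k=\CC$. Following Ekedahl \cite{Ek}, we detect classes by means of torsion in cohomology. Fix a prime $p$. By Bittner's theorem \cite{Bi}, $\cM$ is presented by smooth projective varieties and blow-up relations. So there is a ring homomorphism $P:\cM\to\ZZ[t]$ with
$$P([Z])=\sum_i(-1)^i\dim H^i(Z,\FF_p)\,t^i$$
for $Z$ smooth and projective. Rational coefficients give the virtual Poincar\'e polynomial $P_0$. We have $P(\LL)=t^2$, and $\deg P([Z])\le2\dim Z$ for all $Z$. Hence $P$ extends compatibly to $\cR\to\QQ(t)$ and $\widehat\cM\to\ZZ((t^{-1}))$, and so does $P_0$.

The rational function $f_H=P(\beta(H))$ lies in $\ZZ[[t^{-1}]]$. Since $H$ acts trivially on $H^*(F,\QQ)$, we have $P_0(\beta(H))=1$. The group in the next lemma is of the kind found by Saltman \cite{Sa} and Bogomolov \cite{Bog}.

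\begin{lem}\label{group}
There is a finite group $H$ such that $\Phi_p(\LL)^5\beta(H)$ is the class of a variety and $f_H=1+t^{-2}+O(t^{-3})$.
\end{lem}

\begin{proof}
Let $A=\FF_p^4$, with basis $e_i$ and coordinates $x_i$. Embed $A$ in $(\FF_p^2)^5$ by
$$(x_1,x_3),\quad(x_1,x_4),\quad(x_2,x_3),\quad(x_2,x_4),\quad(x_1+x_3,\,x_2-x_4).$$
The Heisenberg group in ${\rm GL}_p(\CC)$ is a central extension of $\FF_p^2$ by $\mu_p$. Let $H$ be the preimage of $A$ in its fifth power. The kernel of the commutator map $\bigwedge^2A\to\mu_p^5$ is the line spanned by $e_1\wedge e_2+e_3\wedge e_4$, which contains no nonzero decomposable element. Ganea's exact sequence
$$H^{\rm ab}\otimes\mu_p^5\to H_2(H,\ZZ)\to\textstyle\bigwedge^2A\to\mu_p^5$$
then shows that the quotient of $H_2(H,\ZZ)$ by the classes of commuting pairs is $\ZZ/p$. By Bogomolov's theorem \cite{Bog}, the dual of this quotient is the Brauer group of a smooth projective model of $\AA^{5p}/H$.

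Let $\Pi=(\PP^{p-1})^5$, of dimension $e=5(p-1)$. The five tautological line bundles and the characters of $A$ show that $\langle\Pi/H\rangle$ is split. Hence $\Phi_p(\LL)^5\beta(H)=[\Pi/H]$ by \ref{beta}. A projective resolution $W$ of $\Pi/H$ is unirational, and it is stably birational to $\AA^{5p}/H$. So it is simply connected and the torsion of $H^3(W,\ZZ)$ is $\ZZ/p$. By Poincar\'e duality, $(P-P_0)([W])$ has leading term $t^{2e-2}$. The difference $[\Pi/H]-[W]$ is a combination of smooth projective varieties of dimension less than $e$, on which $P-P_0$ has degree at most $2e-3$. Dividing by $\Phi_p(t^2)^5$ gives the result.
\end{proof}

\subsection{}
Let $\cB$ be the additive subgroup of $\cM'=\cM\otimes_{\ZZ[\LL]}\QQ(\LL)$ generated by the $\beta(H)$. The map $P$ extends to $\cM'$. For a prime $\ell$, let the cyclic group $C_\ell$ permute the factors of $\ell$-th powers.

\begin{lem}\label{adams}
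There is an additive map $\psi_\ell:\cM'\to\cM'$ such that $\psi_\ell([Z])=[Z^\ell]-\ell\,[Z^\ell/C_\ell]$ for $Z$ quasi-projective, and $\psi_\ell(g(\LL)x)=g(\LL^\ell)\psi_\ell(x)$ for $g\in\QQ(u)$. It preserves $\cB$. Moreover:
\begin{enumerate}
\item[(a)] for $x\in\cB$, we have $P(\psi_px)\equiv P(x)^p$ modulo $p\,\ZZ[[t^{-1}]]$;
\item[(b)] if $\ell$ is odd and $\ell\ne p$, then $P(\psi_\ell x)(t)=(1-\ell)\,P(x)(t^\ell)$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For a quasi-projective $H$-variety $Z$, put
$$\psi(Z,H)=\beta(Z^\ell,H^\ell)-\ell\,\beta(Z^\ell,H\wr C_\ell).$$
If $Z=Z_1\sqcup Z_2$, then $C_\ell$ permutes freely the mixed products in $Z^\ell$, so $\psi$ is additive in $Z$ by \ref{beta} (a). By \ref{beta} (b), passing to a vector bundle of rank $m$ multiplies $\psi$ by $\LL^{\ell m}$. By \ref{beta} (c), if $H$ acts freely with quotient $Z'$, then $\psi(Z,H)=[Z'^\ell]-\ell\,[Z'^\ell/C_\ell]$. Taking $H$ trivial gives the existence of $\psi_\ell$. Taking $Z={\rm GL}_n\supset H$, of class $g(\LL)$, gives $\psi_\ell(g(\LL)\beta(H))=g(\LL^\ell)\,\psi({\rm pt},H)$, that is,
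$$\psi_\ell\,\beta(H)=\beta(H^\ell)-\ell\,\beta(H\wr C_\ell).$$
So $\psi_\ell$ preserves $\cB$, and (a) holds on generators. Both sides of (a) are additive modulo $p$, so (a) follows.

For (b), we claim that if a group $\Gamma$ of order prime to $p$ acts on a smooth projective variety $W$, then
$$P([W/\Gamma])=\sum(-1)^i\dim H^i(W,\FF_p)^\Gamma\,t^i.$$
By \cite[\S6]{Bon} there is an exact functor from Voevodsky's effective geometric motives to the bounded homotopy category of integral Chow motives, which is the identity on Chow motives. Applying $H_i(-,\FF_p)$ termwise and taking homology gives homological functors $h_{i,a}$. On motives with compact support, $\sum(-1)^{i+a}\dim h_{i,a}\,t^i$ is additive. It agrees with $P$ on smooth projective varieties, hence on all varieties. The projection $\pi:W\to W/\Gamma$ has a transfer $\pi'$ on motives, with $\pi\pi'={\rm card}\,\Gamma$ and $\pi'\pi=\sum_{g\in\Gamma}g$ \cite[\S\S5--6]{SV}. Thus $h_{i,a}(W/\Gamma)=h_{i,a}(W)^\Gamma$, which proves the claim.

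It suffices to prove (b) for $x=[Z]$ with $Z$ smooth and projective. The claim and the K\"unneth formula give $\ell\,P([Z^\ell/C_\ell])=P(x)^\ell+(\ell-1)P(x)(t^\ell)$, as required.
\end{proof}

\begin{theorem}\label{poles}
Let $m\ge2$ and $c\ge1$. There is a finite subgroup $G$ of some ${\rm SL}_n(\CC)$ such that $X=\AA^n/G$ has the following property. If $g\in\ZZ[u]$ and $g(\LL)\,\mu^{Gor}(\cL(X)_0)$ lies in the image of $\cM[\LL^{-1}]$ in $\widehat\cM$, then $\Phi_m^c$ divides $g$.
\end{theorem}

\begin{proof}
Take for $p$ the smallest prime factor of $m$, and write $m=p^jm'$ with $m'$ odd and prime to $p$. With $H$ as in Lemma \ref{group}, put $x=\psi_p^{j-1}\beta(H)\in\cB$. Since $\Phi_p(u^{p^{j-1}})=\Phi_{p^j}(u)$, the product $\Phi_{p^j}(t^2)^5P(x)$ is a polynomial. The function $P(x)$ is regular at infinity, and by Lemma \ref{adams} (a) it is not constant. So it has a pole $t_0$, and $t_0^2$ is a root of unity of order $p^j$.

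By Lemma \ref{adams} (b), a nonzero multiple of $P(x)(t^{m'})$ belongs to $P(\cB)$. This function has a pole at each $m'$-th root of $t_0$. As $m'$ is odd, the squares of these roots are all the $m'$-th roots of $t_0^2$, so one of them has order $m$. Hence some $f_K$ has a pole at a point $t_1$ with $t_1^2$ of order $m$. Then $f_{K^c}=f_K^c$ has a pole of order at least $c$ there.

Choose $G$ of least order such that $f_G$ has a pole of order at least $c$ at $t_1$. Embed it in ${\rm SL}_n(\CC)$ by $m$ copies of $V\oplus V^*$, with $V$ faithful. Every $n-w(\gamma)$ is then a multiple of $m$. By Theorem \ref{MT2},
$$P(M(X))=\Bigl(\sum_{\gamma\ {\rm central}}t^{2(n-w(\gamma))}\Bigr)f_G+\sum_{[\gamma]\ {\rm not\ central}}t^{2(n-w(\gamma))}f_{G_\gamma}.$$
At $t_1$ the coefficient of $f_G$ equals the order of the centre, while the other terms have poles of order less than $c$. So $P(M(X))$ has a pole of order at least $c$ at $t_1$. The hypothesis on $g$ makes $g(t^2)P(M(X))$ a Laurent polynomial, so $\Phi_m^c$ divides $g$.
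\end{proof}

Thus a localization of $\cM$ at polynomials in $\LL$ in which all the Gorenstein measures can be expressed must invert every $[\PP^i]$.

\section{Relation with the formula of Denef and Loeser}\label{rel}

Let $\cR_/$ be the quotient of $\cR$ by the ideal generated by the elements $[V/H]-[V]$, for all linear actions of finite groups. There is a natural map $\cR_/[(\LL-1)^{-1}]\to\widehat\cM_/$, so the first part of the next theorem contains (\ref{DLf}). The equality $\beta(G)=1$ on which it rests is known in $\widehat\cM_/$ by work of Ekedahl, as noted in \cite[\S1]{SU}.

\begin{theorem}\label{quot}
Let $G$, $k$ and $X$ be as in Theorem \ref{MT2}.
\begin{enumerate}
\item[(1)] In $\cR_/[(\LL-1)^{-1}]$ we have $M_\gamma(X)=\LL^{n-w(\gamma)}$ for every $\gamma$, and hence $M(X)=\sum_{[\gamma]}\LL^{n-w(\gamma)}$.
\item[(2)] For $k=\CC$ and suitable $G$, the last relation is false in $\cR_/[\LL^{-1}]$.
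\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{MT2}, it suffices to prove that $\beta(H)=1$ in this ring for all subgroups $H$ of $G$. By induction on the order, we may assume this for proper subgroups and prove it for $G$.

Let $V$ be the sum, over the cyclic subgroups of $G$, of the representation induced from a faithful character. It is a sum of lines indexed by a $G$-set $\Sigma$. For $J\subset\Sigma$, let $V_J$ be the coordinate subspace and $U_J$ its open torus. Every $\gamma\ne1$ stabilizes one of the lines and acts nontrivially on it, so $G$ acts freely on $U_\Sigma$. Put $\delta_H(Z)=\beta(Z,H)-[Z/H]$. If $J$ is stable under $H$, then \ref{beta} gives
$$\LL^{|J|}(\beta(H)-1)=\delta_H(V_J)=\sum_{J'}\delta_{H_{J'}}(U_{J'}),$$
where $J'$ runs over the subsets of $J$ modulo $H$, and $H_{J'}$ is its stabilizer. By induction on $|J|$ we deduce that $\delta_H(U_J)=0$ whenever $H\ne G$. So for $H=G$ only the $G$-stable $J'$ contribute, and M\"obius inversion gives
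$$0=\delta_G(U_\Sigma)=(\beta(G)-1)\prod_O(\LL^{|O|}-1),$$
where $O$ runs over the orbits of $G$ in $\Sigma$. The product is invertible.

(2) Let $\cB'$ be the $\ZZ[\LL]$-submodule of $\cR$ generated by the $\beta(K)$, for all finite groups $K$. Let $H$ act linearly on $V$, and let $Z\subset\PP(V)$ be the complement of an $H$-stable finite family of proper linear subspaces, closed under intersection. We show by induction on $\dim V$ that $\beta(Z,H)$ and $[Z/H]$ lie in $\cB'$.

The part removed from $\PP(V)$ is a disjoint union of varieties induced from complements of the same kind, of smaller dimension. So neither class depends on the family, modulo $\cB'$. For the first class, take the empty family and use \ref{beta} (b). For the second we may assume that $H$ acts faithfully, and take a family containing all proper eigenspaces of elements of $H$. Then the stabilizers on $Z$ consist of scalars and act faithfully on $\cO(-1)$, so $[Z/H]=\beta(Z,H)$.

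In particular $[\PP(V)/H]=\sum g_K(\LL)\beta(K)$ with $g_K\in\ZZ[u]$. Applying $P_0$ shows that $\sum g_K(\LL)=[\PP(V)]$. The reduced fibres of $(V\setminus0)/H\to\PP(V)/H$ are isomorphic to $\Gm$, by Hilbert's Theorem 90. Therefore
\begin{equation}\label{ideal}
[V/H]-[V]=(\LL-1)\sum_Kg_K(\LL)\,(\beta(K)-1).
\end{equation}

The map $P$ sends $\cR[\LL^{-1}]$ to functions regular at $t=1$. Let $e$ be the least order of vanishing at $t=1$ of the functions $f_K-1$. It is finite by Lemma \ref{group}. By (\ref{ideal}), $P$ sends the ideal defining $\cR_/[\LL^{-1}]$ to functions vanishing to order greater than $e$. Choose $G$ of least order such that $f_G-1$ vanishes to order exactly $e$, and embed it in some ${\rm SL}_n(\CC)$. By Theorem \ref{MT2},
$$P\Bigl(M(X)-\sum_{[\gamma]}\LL^{n-w(\gamma)}\Bigr)=\sum_{[\gamma]}t^{2(n-w(\gamma))}\,(f_{G_\gamma}-1).$$
The sum of the central terms vanishes to order exactly $e$, and the other terms vanish to higher order. So the element in parentheses on the left is not in the ideal.
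\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk, \textit{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{AV} D. Abramovich, A. Vistoli, \textit{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem{Ba} V. Batyrev, \textit{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

\bibitem{BB} A. Bia{\l}ynicki-Birula, \textit{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{Bi} F. Bittner, \textit{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. \textbf{140} (2004), 1011--1032.

\bibitem{Bog} F. Bogomolov, \textit{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

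\bibitem{Bon} M. Bondarko, \textit{Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura}, J. Inst. Math. Jussieu \textbf{8} (2009), 39--97.

\bibitem{Bor} L. Borisov, \textit{The class of the affine line is a zero divisor in the Grothendieck ring}, J. Algebraic Geom. \textbf{27} (2018), 203--209.

\bibitem{DL} J. Denef, F. Loeser, \textit{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. \textbf{131} (2002), 267--290.

\bibitem{Dr} V. Drinfeld, \textit{On algebraic spaces with an action of $\Gm$}, arXiv:1308.2604.

\bibitem{Ek} T. Ekedahl, \textit{A geometric invariant of a finite group}, arXiv:0903.3148.

\bibitem{FLW} A. Forey, F. Loeser, D. Wyss, \textit{A motivic Fundamental Lemma}, arXiv:2308.12195.

\bibitem{JS} J. Jelisiejew, {\L}. Sienkiewicz, \textit{Bia{\l}ynicki-Birula decomposition for reductive groups}, J. Math. Pures Appl. \textbf{131} (2019), 290--325.

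\bibitem{Ka} D. Kaledin, \textit{McKay correspondence for symplectic quotient singularities}, Invent. Math. \textbf{148} (2002), 151--175.

\bibitem{LL} M. Larsen, V. Lunts, \textit{Motivic measures and stable birational geometry}, Mosc. Math. J. \textbf{3} (2003), 85--95.

\bibitem{Lo} E. Looijenga, \textit{Motivic measures}, S\'eminaire Bourbaki, expos\'e 874, Ast\'erisque \textbf{276} (2002), 267--297.

\bibitem{LP} E. Lupercio, M. Poddar, \textit{The global McKay--Ruan correspondence via motivic integration}, Bull. London Math. Soc. \textbf{36} (2004), 509--515.

\bibitem{MR} M. McLean, A. Ritter, \textit{The McKay correspondence for isolated singularities via Floer theory}, J. Differential Geom. \textbf{124} (2023), 113--168.

\bibitem{Sa} D. Saltman, \textit{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem{SU} M. Satriano, J. Usatine, \textit{McKay correspondence for linearly reductive finite group schemes in positive characteristic}, arXiv:2608.05020.

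\bibitem{St} J. Steenbrink, \textit{Mixed Hodge structure on the vanishing cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff (1977), 525--563.

\bibitem{SV} A. Suslin, V. Voevodsky, \textit{Singular homology of abstract algebraic varieties}, Invent. Math. \textbf{123} (1996), 61--94.

\bibitem{Ve} W. Veys, \textit{Zeta functions and ``Kontsevich invariants'' on singular varieties}, Canad. J. Math. \textbf{53} (2001), 834--865.

\bibitem{Ya} T. Yasuda, \textit{Twisted jets, motivic measures and orbifold cohomology}, Compos. Math. \textbf{140} (2004), 396--422.

\end{thebibliography}

\end{document}
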